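\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\fq{\mathbb F_q}
\def\fp{\mathbb F_p}
\begin{document}
\title[Minima of Suzuki and Ree lattices]{The minima of the Mordell-Weil
lattices\\ of the Suzuki and Ree curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, up to an absolute constant factor, the minimal norms of
Gross's Mordell-Weil lattices of Suzuki and Ree type: they grow linearly
with the rank. More generally, a non-constant map from a Suzuki or Ree
curve of genus $g$ to any polarized abelian variety has degree at least
an absolute constant times $g$.
\end{abstract}
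\maketitle

\noindent{\bf \S0.} All curves below are smooth, projective and
geometrically connected. We fix $p\in\{2,3\}$ and an integer $s\ge1$, put
$q_0:=p^s$ and $q:=pq_0^2$, and write $k$ for the algebraic closure of
$\fq$. For $p=2$ let $X$ be the {\it Suzuki curve}
$$
y^q-y=x^{q_0}(x^q-x),
$$
of genus $g=q_0(q-1)$ \cite{hs}. For $p=3$ let $X$ be the {\it Ree curve}
$$
y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x),
$$
of genus $g=\frac32q_0(q-1)(q+q_0+1)$ \cite{p}. In both cases
$\#X(\fq)=q^p+1$. The characteristic polynomial of Frobenius on the
Jacobian $\cJ$ of $X$ is, respectively,
\begin{equation}\label{zeta}
(t^2+2q_0t+q)^g\quad\text{and}\quad
(t^2+3q_0t+q)^{q_0(q^2-1)}(t^2+q)^{g-q_0(q^2-1)}
\end{equation}
(see \cite{h}).

There is exactly one elliptic curve $E$ over $\fq$, up to isomorphism,
with $q+pq_0+1$ rational points \cite[Thm.~4.6]{sc}. The {\it
Mordell-Weil lattice} $\Lambda:={\rm Hom}_{\fq}(\cJ,E)$ is the group of
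$\fq$-morphisms $\varphi:X\to E$ modulo translations, with the norm
$2\deg\varphi$. By (\ref{zeta}) its rank $R$ is $2q_0(q-1)$ for $p=2$ and
$2q_0(q^2-1)$ for $p=3$. Gross \cite{g} studied these lattices, together
with those of the Hermitian curve, as integral representations of the
corresponding groups of Lie type. For determinants in the Hermitian case
see \cite{d}, and for lower bounds on the minima of related symplectic
and unitary lattices see \cite{dt}.

To find the minimum of $\Lambda$ is to find the least degree of a covering
$\varphi:X\to E$. Counting rational points gives
\begin{equation}\label{count}
\deg\varphi\ge\frac{\#X(\fq)}{\#E(\fq)}=\frac{q^p+1}{q+pq_0+1}
\end{equation}
(cf. \cite{g}). This has order $R^{2/3}$ for $p=2$ and $R^{4/5}$ for
$p=3$. As far as we know, no lower bound of larger order was available,
and the order of growth of the minimum had remained open. We show that it
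is linear in $R$. Set
$$
(\delta,\kappa):=
\begin{cases}
(q_0^3,\ 24)&\text{if $p=2$},\\
(9q_0^5,\ 1280)&\text{if $p=3$},
\end{cases}
$$
so that $g/2<\delta<g$ and $R/4<\delta<R$.

\begin{theorem}\label{thm1}
The least degree $d$ of a non-constant $\fq$-morphism $X\to E$ satisfies
$$
\delta/\kappa\le d\le\delta .
$$
In particular, the ratio of the minimal norm of $\Lambda$ to its rank lies
between two positive absolute constants.
\end{theorem}

The lower bound does not depend on $E$ or on the field of definition, and
it holds in every dimension.

\begin{theorem}\label{thm2}
Let $A$ be an abelian variety over $k$ and $\Theta$ an ample divisor on
$A$. Every non-constant morphism $\varphi:X\to A$ over $k$ satisfies
$$
\deg\varphi^*\Theta\ge\delta/\kappa>g/2\kappa .
$$
In particular, if $X\to Y$ is a covering of degree $n$, then $Y$ is either
rational or of genus greater than $g/(2\kappa n)$.
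\end{theorem}

The closest earlier result that we know concerns complex curves. Building
on work of Debarre and Klassen \cite{dk}, Smith and Vogt \cite{smv} treat
a smooth ample curve $C$ on a regular surface. Their theorem implies that
a map from $C$ onto an elliptic curve has degree at least $C^2/9$. It
rests on Bogomolov's inequality, which can fail in positive
characteristic.

Our proofs use the linear system $\cD$ that is attached to $X$ by its zeta
function (\cite[\S1]{t}, \cite[\S1.3]{ft}), and the Frobenius orders of
St\"ohr and Voloch \cite{sv}. We show that the functions in $n\cD$ are
polynomials in $x$ of degree at most $n$ whose coefficients are $q_0$th
powers. A map of small degree from $X$ to an intersection of quadrics is
given by such polynomials, and these parametrize a rational curve in the
target.
\medskip

\noindent{\bf \S1. Counting non-gaps.} The following facts are in
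\cite{hs} and \cite{p}. The function $x$ has degree $\rho:=q^{p-1}$. It
has a single pole $P_0$ and is unramified elsewhere, so that
${\rm div}(dx)=(2g-2)P_0$. The $\fq$-rational points other than $P_0$ are
the $q\rho$ zeros of
$$
h:=x^q-x .
$$
Let $m$ be the value at $t=1$ of the product of the distinct irreducible
factors in (\ref{zeta}):
$$
m=q+2q_0+1\quad(p=2),\qquad m=q^2+3qq_0+2q+3q_0+1\quad(p=3).
$$
Expanding the products, one finds
\begin{equation}\label{num}
2g-2=(pq_0-2)m,\qquad \#X(\fq)=(q-pq_0+1)m,
\end{equation}
and $(q_0-1)m<q_0\rho$. Since $(j-1)/j$ increases with $j$, it follows
that
\begin{equation}\label{ineq}
(j-1)m<j\rho\qquad\text{for}\ \ 1\le j\le q_0 .
\end{equation}

We put $\cD:=|mP_0|$ and $K:=k(X)$, and let $V_n\subset K$ be the
Riemann-Roch space $L(nmP_0)$. It has a basis in $\fq(X)$. The space $V_1$
contains $x$, $y$ and, for $p=3$, also $z$; hence it generates $K$.

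For $p=2$, the numbers $q$, $q+q_0$, $q+2q_0$ and $m$ are non-gaps at
$P_0$ \cite{hs}. For $p=3$, define
$$
S_n:=\{(a,b,c)\in\Z^3:\ 0\le c/3\le b/2\le a/3\le n\}.
$$
Then $m$ and the twelve numbers
$$
q^2+aqq_0+bq+cq_0,\qquad (a,b,c)\in S_1,
$$
are non-gaps at $P_0$. They are the pole orders of Pedersen's functions
$x,y,z,w_1,\ldots,w_{10}$ (\cite[Appendix]{p}, see also \cite{ed}). For
both curves, $m-1$ and $m$ are non-gaps.

From now on $r$ is the largest integer with $2r<q_0$, and
$\ell:=\dim_kV_r$.

\begin{lemma}\label{lemma1}
We have
$$
\ell\ge
\begin{cases}
(r+1)(r+2)(2r+3)/6&\text{if $p=2$},\\
(r+1)(r+2)(2r+3)(3r+4)(3r+5)/120&\text{if $p=3$}.
\end{cases}
$$
\end{lemma}
\begin{proof}
A sum of at most $r$ of the above non-gaps is a non-gap not exceeding
$rm$. We count such sums. Below, $i$ and $n$ are non-negative integers
with $i+n\le r$.

Let $p=2$. For $0\le a\le2n$ we obtain the non-gap
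$$
im+nq+aq_0=(i+n)q+(2i+a)q_0+i .
$$
It determines $(i,n,a)$, because $i<q_0$ and $2i+a<q/q_0$. The number of
these triples is $\sum_{n=0}^r(r-n+1)(2n+1)=(r+1)(r+2)(2r+3)/6$.

Let $p=3$. For $n\ge1$, a point $(a,b,c)\in S_n$ is the sum of
$$
(\min\{a,3\},\ \min\{b,2\},\ \min\{c,3\})\in S_1
$$
and a point of $S_{n-1}$. Thus each point of $S_n$ is a sum of $n$ points
of $S_1$. After adding $im$, we obtain for $(a,b,c)\in S_n$ the non-gap
$$
(i+n)q^2+(3i+a)qq_0+(2i+b)q+(3i+c)q_0+i .
$$
The successive ratios of $1,q_0,q,qq_0,q^2$ are $q_0,3q_0,q_0,3q_0$. They
exceed the respective coefficients $i\le r$, $3i+c\le3r$, $2i+b\le2r$ and
$3i+a\le3r$. So these non-gaps are distinct.

There are $(3j+1)(3(n-j)+1)$ points of $S_n$ with $b=2j$, and
$(3j+2)(3(n-1-j)+2)$ points with $b=2j+1$. Hence
$$
\sum_{n\ge0}\#S_n\,t^n=\frac{(1+2t)^2+t(2+t)^2}{(1-t)^4}
=\frac{1+8t+8t^2+t^3}{(1-t)^4},
$$
and therefore
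$$
\ell\ge\sum_{n=0}^r(r-n+1)\#S_n=
\binom{r+5}5+8\binom{r+4}5+8\binom{r+3}5+\binom{r+2}5 .
$$
The right-hand side is the product in the statement.
\end{proof}

\noindent{\bf \S2. The linear systems $n\cD$.} In Claims
\ref{claim1}--\ref{claim3} we assume $q_0>2$. Let $K_0:=K^{q_0}$ be the
field of $q_0$th powers. As $x$ is a separating variable,
$1,x,\ldots,x^{q_0-1}$ is a basis of $K$ over $K_0$. So to each $f\in K$
there corresponds a unique polynomial
$$
\tilde f\in K_0[T]\qquad\text{with}\qquad \deg\tilde f<q_0,\quad
\tilde f(x)=f .
$$
Let $D^{(i)}$ be the Hasse derivatives with respect to $x$. They are
$K_0$-linear for $i<q_0$, whence
\begin{equation}\label{taylor}
\tilde f(x+T)=\sum_{i=0}^{q_0-1}(D^{(i)}f)\,T^i .
\end{equation}
If $f$ is regular outside $P_0$, then so is every $D^{(i)}f$, since
$x-x(P)$ is a local parameter at each $P\ne P_0$.

The first claim says in particular that the Frobenius image of a point
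lies on the tangent line at that point. For the Suzuki curve it is
contained in Torres's analysis of $\cD$ \cite[\S2]{t}. For the functions
of Pedersen on the Ree curve, see Skabelund \cite[\S4]{sk}. We need it for
the complete system, so we give a proof.

\begin{claim}\label{claim1}
If $f\in V_1\cap\fq(X)$, then $\deg\tilde f\le1$ and
$f^q-f=hD^{(1)}f$.
\end{claim}
\begin{proof}
This is clear if $f\in\fq+\fq x$. Otherwise $(1:x:f)$ is a non-degenerate
$\fq$-morphism to $\P^2$, given by a linear system of degree at most $m$.
Its Frobenius orders are $0$ and $\nu$, where $\nu$ is the least positive
integer such that
$$
hD^{(\nu)}f-(f^q-f)D^{(\nu)}x\ne0 .
$$
The St\"ohr-Voloch bound \cite[Thm.~2.13]{sv} gives
$$
2\,\#X(\fq)\le\nu(2g-2)+(q+2)m .
$$
By (\ref{num}) this reads $\nu(pq_0-2)\ge pq_0(q_0-2)$, so that
$\nu>q_0-2\ge1$. Hence $f^q-f=hD^{(1)}f$, and $D^{(i)}f=0$ for
$2\le i\le q_0-2$.

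Now apply $D^{(q_0-2)}$ to the identity just obtained. We get
$$
(q_0-3)D^{(q_0-2)}f=(q_0-1)hD^{(q_0-1)}f .
$$
The left-hand side is zero, because either $q_0=3$ or $q_0-2\ge2$. Thus
$D^{(q_0-1)}f=0$ as well, and (\ref{taylor}) gives $\deg\tilde f\le1$.
\end{proof}

The next claim would follow at once if $V_n$ were spanned by products of
elements of $V_1$. The proof below does not require this.

\begin{claim}\label{claim2}
If $n\ge0$ and $f\in V_n$, then $\deg\tilde f\le n$.
\end{claim}
\begin{proof}
By linearity we may take $f\in\fq(X)$. Suppose that $j:=\deg\tilde f$
satisfies $n<j<q_0$. Write $v$ for the valuation at $P_0$, and put
$c_l:=h^lD^{(l)}f$. We first show that
\begin{equation}\label{pole}
v(c_l)\ge-qm\max\{n,l\}\qquad\text{for}\ \ 0\le l\le j .
\end{equation}

Choose $w,w'\in V_1\cap\fq(X)$ with pole orders $m$ and $m-1$. Then
$w'/w$ is a local parameter at $P_0$, so it is not in $K_0$. By Claim
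\ref{claim1}, $\tilde w$ and $\tilde w'$ form a basis of the polynomials
of degree at most $1$ over $K_0$. Hence
\begin{equation}\label{form}
\tilde f=\sum_{i=0}^jb_i\,(\tilde w')^i\,\tilde w^{\,j-i}
\qquad\text{with}\ \ b_i\in K_0 .
\end{equation}
Put $T=x$. The non-zero terms $b_i(w')^iw^{j-i}$ have valuations that are
pairwise distinct modulo $q_0$, and their sum is $f$. So each of them has
valuation at least $v(f)\ge-nm$.

Next put $T=x+\lambda h$, with $\lambda$ an indeterminate. By
(\ref{taylor}), the left-hand side of (\ref{form}) becomes
$\sum_{l\le j}c_l\lambda^l$. By Claim \ref{claim1},
$$
\tilde w(x+\lambda h)=w\bigl(1+\lambda(w^{q-1}-1)\bigr),
$$
and likewise for $w'$. Both $w^{q-1}-1$ and $(w')^{q-1}-1$ have valuation
at least $-(q-1)m$. Comparing coefficients of $\lambda^l$, we get
$v(c_l)\ge-nm-l(q-1)m$, which implies (\ref{pole}).

Consider now the function
$$
\Phi:=f^q-(c_0+c_1+\cdots+c_j).
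$$
It is regular outside $P_0$. By (\ref{pole}) and (\ref{ineq}), its pole
order at $P_0$ is at most $q(q_0-1)m<q_0q\rho$. Let $P$ be one of the
$q\rho$ rational points other than $P_0$, and $\tau:=x-x(P)$. We have
$f=F(\tau)$ with $F\in\fq[[\tau]]$, and $h=\tau^q-\tau$. Thus
$$
f^q=F(\tau^q)=F(\tau+h)=\sum_{l\ge0}c_l .
$$
Since $c_l=0$ for $j<l<q_0$, the function $\Phi$ vanishes at $P$ to order
at least $q_0$. This accounts for more zeros than $\Phi$ has poles, so
$\Phi=0$.

It follows that $c_j=f^q-(c_0+\cdots+c_{j-1})$. As $n\le j-1$, from
(\ref{pole}) and (\ref{ineq}) we obtain
$$
v(c_j)\ge-q(j-1)m>-qj\rho=v(h^j).
$$
Therefore $v(D^{(j)}f)>0$. But $D^{(j)}f$ is non-zero and regular outside
$P_0$, a contradiction.
\end{proof}

Call a closed subset $Z\subset\P^N$ over $k$ {\it admissible} if it is the
common zero set of some quadratic forms and every morphism $\P^1\to Z$ is
constant. Let $\varphi:X\to Z$ be a non-constant morphism. After
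renumbering the coordinates we can write
$$
\varphi=(u_0:u_1:\ldots:u_N)\qquad\text{with}\ \ u_0=1,\ u_i\in K .
$$
Let $B$ be the pull-back to $X$ of the hyperplane on which the first
coordinate vanishes. Then $u_i\in L(B)$ for all $i$, and $\deg B$ is the
degree of $\varphi^*\cO(1)$.

\begin{claim}\label{claim3}
If $Z$ is admissible and not all $u_i$ are $p$th powers, then
$L(rmP_0-B)=0$.
\end{claim}
\begin{proof}
Suppose that $0\ne f\in L(rmP_0-B)$. The functions $f_i:=fu_i$ lie in
$V_r$, so $\deg\tilde f_i\le r$ by Claim \ref{claim2}. Let $Q$ be one of
the quadratic forms defining $Z$. The polynomial
$Q(\tilde f_0,\ldots,\tilde f_N)\in K_0[T]$ vanishes at $x$ and has degree
at most $2r<q_0$. As $x$ has degree $q_0$ over $K_0$, this polynomial is
zero.

The $\tilde f_i$ are not all $K_0$-multiples of $\tilde f_0$, for
otherwise all $u_i$ would be in $K_0$. So the matrix of their coefficients
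has a non-zero $2\times2$ minor. These coefficients and the inverse of
this minor generate a $k$-algebra of finite type, which has a
$k$-homomorphism to $k$. Applying it, we obtain polynomials in $k[T]$
that are not all proportional and that satisfy the equations of $Z$. They
define a non-constant morphism $\P^1\to Z$, a contradiction.
\end{proof}

Claim \ref{claim3} already gives $\deg B\ge\ell$, a bound of order $g$.
To improve the constant we use Kneser's theorem for field extensions, due
to Hou, Leung and Xiang \cite{hlx}: if $K|F$ is finite and separable and
$M,M'$ are non-zero $F$-subspaces of $K$, then
\begin{equation}\label{kneser}
\dim_FMM'\ge\dim_FM+\dim_FM'-\dim_F{\rm St}(MM').
\end{equation}
Here $MM'$ is the span of the products, and the stabilizer
${\rm St}(MM'):=\{a\in K:aMM'\subseteq MM'\}$ is a field. The device of
applying this theorem over a rational subfield of a function field is
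taken from \cite[\S3.4]{cz}.

\begin{claim}\label{claim4}
For every $q_0$, every admissible $Z$ and every non-constant
$\varphi:X\to Z$, we have $\deg\varphi^*\cO(1)\ge4\delta/\kappa$.
\end{claim}
\begin{proof}
Put $e:=\deg B$. If $q_0=2$, then $4\delta/\kappa<2$, while $e\ge2$
because $X$ is not rational. So let $q_0>2$.

Suppose that all $u_i$ are $p$th powers. Their $p$th roots define a
morphism of degree $e/p$ to the set $Z'$ obtained by taking $p$th roots
of the coefficients in the equations of $Z$. The Frobenius map is a finite
morphism $Z'\to Z$, so $Z'$ is admissible. By induction on $e$ we may
therefore assume that Claim \ref{claim3} applies.

A general $k$-linear combination $u$ of the $u_i$ is not a $p$th power and
has pole divisor $B$. Hence $K$ is separable of degree $e$ over
$F:=k(u)$. Let $W$ be the $F$-span of $V_r$. We show that
\begin{equation}\label{three}
\dim_FW=\ell,\qquad \dim_FW^p\le\frac e2,\qquad
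\dim_FW^p\ge\frac{pr+1}{r+1}\dim_FW,
\end{equation}
where $W^p$ denotes the span of the products of $p$ elements of $W$.

If a $k$-basis of $V_r$ were dependent over $F$, there would be a relation
$\sum_{i=0}^nf_iu^i=0$ with $f_i\in V_r$, $f_n\ne0$ and $n\ge1$. Then
$$
f_n=-u^{-1}(f_{n-1}+f_{n-2}u^{-1}+\cdots+f_0u^{1-n}).
$$
Taking valuations at the points of $B$, we find $f_n\in L(rmP_0-B)$,
contrary to Claim \ref{claim3}. This proves the first part of
(\ref{three}).

We have $2pr\le pq_0-2$. So by (\ref{num}) the differential $ff'\,dx$ is
regular on $X$ for all $f,f'\in V_{pr}$. Its trace under $u:X\to\P^1$ is
a regular differential on $\P^1$, hence zero. Thus $W^p$ is totally
isotropic for the non-degenerate $F$-bilinear form
$(f,f')\mapsto{\rm Tr}_{K|F}(ff'\,dx/du)$ on $K$. This proves the second
part.

Finally let $H:={\rm St}(W^p)$ and $M:=HW$, so that $M\subseteq M^p=W^p$.
The stabilizer of $M^i$ is contained in $H$ for $i\le p$. Applying
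(\ref{kneser}) $p-1$ times gives
$$
\dim_FW^p\ge p\dim_FM-(p-1)\dim_FH .
$$
Consider the chain of $H$-subspaces
$H\subseteq HV_1\subseteq\cdots\subseteq HV_1^r$ of $M$. If two
consecutive terms were equal, that term would be stable under
multiplication by $V_1$. It would then contain the ring $F[V_1]=K$,
whereas $W^p\ne K$. So the chain increases strictly, and
$\dim_FM\ge(r+1)\dim_FH$. Since $W\subseteq M$, the third part follows.

By (\ref{three}), $e\ge2(pr+1)\ell/(r+1)$. We now use Lemma
\ref{lemma1}. For $p=2$ we have $r=q_0/2-1$, and
$$
e\ge\frac{(q_0^2-1)(q_0+2)}6\ge\frac{q_0^3}6=\frac{4\delta}\kappa .
$$
For $p=3$ we have $r=(q_0-1)/2$, and
\[
e\ge\frac{(3q_0-1)(3q_0+5)(3q_0+7)(q_0+2)(q_0+3)}{960}
\ge\frac{27q_0^5}{960}=\frac{4\delta}\kappa .\qedhere
\]
\end{proof}

\noindent{\bf \S3. Proof of Theorem \ref{thm1}.} A complete linear system
of degree $4$ embeds $E$ in $\P^3$ as the intersection of two quadrics.
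This set is admissible, so Claim \ref{claim4} gives
$4d\ge4\delta/\kappa$.

It remains to construct an $\fq$-morphism $X\to E$ of degree $\delta$. We
decompose an Artin-Schreier quotient of $X$ by an abelian group of
automorphisms, in the manner of van der Geer and van der Vlugt \cite{gv}.
Let $S(Y):=Y+Y^p+\cdots+Y^{q/p}$ and $\eta:=S(y)$. Then
$$
\eta^p-\eta=x^{q+q_0}-x^{q_0+1}.
$$
Let $C$ be the curve with function field $\fq(x,\eta)$. Since
$q+q_0=q_0(pq_0+1)$, its genus is
$$
\gamma:=(p-1)pq_0/2,
$$
that is, $2^s$ for $p=2$ and $3^{s+1}$ for $p=3$. Moreover
$\#C(\fq)=pq+1$, and $X\to C$ has degree $\rho/p$.

For $a\in\fq$ and $c\in\fp$, the map
$$
\sigma_{a,c}:(x,\eta)\mapsto(x+a,\ \eta+S(a^{q_0}x)+c)
$$
is an $\fq$-automorphism of $C$. We have
$\sigma_{a,c}\,\sigma_{a',c'}=\sigma_{a+a',\,c+c'+\beta(a,a')}$, where
$\beta(a,a'):=S(a^{q_0}a')$ is a bilinear form on the
$(2s+1)$-dimensional $\fp$-space $\fq$.

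For $p=2$, the quadratic form $\beta(a,a)$ vanishes on some subspace $U$
of dimension $s$, as does every quadratic form in $2s+1$ variables over a
finite field. For $p=3$, the alternating form $\beta(a,a')-\beta(a',a)$
vanishes on some subspace $U$ of dimension $s+1$. In both cases
$\#U=\gamma$, and
$$
G:=\{\sigma_{a,c}:\ a\in U,\ c\in\fp\}
$$
is an elementary abelian group of order $p\gamma$. The quotient $C/G$ is
the projective line with coordinate $\xi:=\prod_{a\in U}(x-a)$.

Consider the quotients of $C$ by the subgroups of index $p$ in $G$. If the
subgroup contains $\sigma_{0,1}$, the quotient is covered by the $x$-line
and so is rational. There are $\gamma$ other subgroups; let
$E_1,\ldots,E_\gamma$ be their quotients. The factorization of the zeta
function of $C$ by the characters of $G$ shows that its numerator is the
product of the numerators for the $E_i$. In particular,
\begin{equation}\label{sum}
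\sum_{i=1}^\gamma g(E_i)=\gamma,\qquad
\sum_{i=1}^\gamma\bigl(\#E_i(\fq)-q-1\bigr)=(p-1)q .
\end{equation}

Next we check that the $E_i$ have the same genus. The extension
$k(C)|k(\xi)$ is ramified only at infinity. By Artin-Schreier theory it
corresponds to an $\fp$-space of polynomials $b(\xi)$ in which all
exponents are prime to $p$. The subextension of degree $p$ defined by
$b\ne0$ has genus $(p-1)(\deg b-1)/2$. The polynomials belonging to
$k(x)$ form a hyperplane in this space, and they have degree at most $1$.
So all polynomials outside the hyperplane have one and the same degree.
These are the ones that define the $E_i$. By (\ref{sum}), each $E_i$
therefore has genus $1$.

Each $E_i$ is covered by $X$ over $\fq$. Hence, by (\ref{zeta}), it has
$q+pq_0+1$ or $q+1$ rational points. By (\ref{sum}) the first value occurs
for some $i$, and then $E_i$ is $\fq$-isomorphic to $E$. The composite
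$X\to C\to E_i$ has degree $\gamma\rho/p=\delta$. \qed

\begin{remarks*}
(1) Theorem \ref{thm1} gives the order of growth of the minimum of
$\Lambda$, not its exact value. The lower bound $\delta/\kappa$ exceeds
(\ref{count}) for $q\ge2^{13}$ in the Suzuki case and for $q\ge3^{15}$ in
the Ree case. The quotient of the two bounds has order $\sqrt q$.

(2) The lower bound holds for morphisms defined over $k$. So the minimal
norm of ${\rm Hom}_{k'}(\cJ,E)$ lies between $2\delta/\kappa$ and
$2\delta$ for every field $k'$ between $\fq$ and $k$.

(3) Let $p=2$. Milne's formula for constant elliptic curves
\cite[Thm.~3]{mi} shows that $\det\Lambda$ times the order of the
Tate-Shafarevich group is $q^g\,|1-\sqrt{-1}|^{2g}=(2q)^g$. Hence
$(\det\Lambda)^{1/R}\le2q_0$, and the Hermite invariant of $\Lambda$
satisfies
$$
\frac{\min\Lambda}{(\det\Lambda)^{1/R}}\ge\frac q{48}.
$$
This has order $R^{2/3}$, whereas (\ref{count}) leads to a bound of order
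$R^{1/3}$.
\end{remarks*}

\noindent{\bf \S4. Proof of Theorem \ref{thm2}.} The linear system
$|4\Theta|$ embeds $A$ in a projective space, and the image is an
intersection of quadrics. This is due to Mumford \cite{mu}; in fact the
ideal of the image is generated by quadrics, in every characteristic (see
\cite{c}). An abelian variety contains no rational curve, so the image is
admissible. Claim \ref{claim4} now gives
$4\deg\varphi^*\Theta\ge4\delta/\kappa$.

Let $X\to Y$ be a covering of degree $n$, with $Y$ of genus $g'\ge1$.
Embed $Y$ in its Jacobian. The theta divisor has degree $g'$ on $Y$, so
the first assertion gives $ng'\ge\delta/\kappa>g/2\kappa$. \qed

\begin{remark*}
For a separable covering, the Riemann-Hurwitz formula gives
$g'\le1+(g-1)/n$. Thus every subcover of $X$ of genus at least $2$, Galois
or not, has genus within an absolute factor of the largest value that its
separable degree allows.

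Theorem \ref{thm2} also applies to $A=\cJ$. For an endomorphism $\alpha$
of $\cJ$ with Rosati adjoint $\alpha'$, the theta divisor has degree
$\frac12{\rm Tr}(\alpha'\alpha)$ on the composite of $X\to\cJ$ with
$\alpha$. Hence ${\rm Tr}(\alpha'\alpha)>g/\kappa$ for every
$\alpha\ne0$, while the identity gives the value $2g$.
\end{remark*}

\end{document}
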